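\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Vop}{Vop\v{e}nka}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\cf}{cf}

\title{Chains of elementary embeddings at \Vop\ cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perlmutter proved that a cardinal $\delta$ is Woodin for supercompactness if and only if it is \Vop, meaning that in every $\delta$-sequence of structures from $V_\delta$, some term embeds elementarily into a later one. I show that the same hypothesis yields a subsequence of full length $\delta$ in which \emph{every} term embeds into \emph{every} later one. I then find the exact hypotheses for two further improvements.
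\begin{itemize}
\item The subsequence can always be taken stationary if and only if the \Vop\ cardinals are stationary in $\delta$.
\item The embeddings can always be taken to commute if and only if $\delta$ is \Vop\ and weakly compact.
\end{itemize}
In particular, both improvements fail at the least \Vop\ cardinal. I also characterize the versions with prescribed critical points and with measure-one subsequences. The strongest of these strengthens a conclusion that Powell drew from an almost-huge cardinal, and its consistency strength lies strictly between a Shelah-for-supercompactness cardinal and an almost-high-jump cardinal.
\end{abstract}

\section{Introduction}

The aim of this paper is to determine how many elementary embeddings a Woodin-for-supercompactness cardinal provides. The main theorem of Perlmutter's paper \cite{Per} identifies these cardinals with the \Vop\ cardinals. Thus, if $\delta$ is Woodin for supercompactness and $\langle M_\alpha\mid\alpha<\delta\rangle$ is a sequence of structures from $V_\delta$ in one language, then $M_\alpha$ embeds elementarily into $M_\beta$ for at least one pair $\alpha<\beta$. Call $H\subseteq\delta$ \emph{homogeneous} if this happens for all pairs $\alpha<\beta$ from $H$.

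The first main result, theorem \ref{thm:chain}, is that there is always a homogeneous set of size $\delta$. In fact, a final segment of the sequence splits into fewer than $\delta$ pieces, each of which is $\delta$-directed under elementary embeddability. The second, theorem \ref{thm:stat}, identifies the sets in which a stationary homogeneous set can always be found. They are the sets containing stationarily many \Vop\ cardinals.

Perlmutter's equivalence was anticipated by Kanamori \cite{Kan}, and related characterizations appear in Sato \cite{Sato}. There are versions for definable classes \cite{Bag}, for arbitrary classes \cite{Ham} and for structural reflection \cite{BL}, as well as a variant for strong compactness \cite{Dim}. To my knowledge, however, homogeneous sets of size $\delta$ were previously available only under stronger hypotheses. The Erd\H{o}s--Rado relation $\delta\to(\delta,\theta)^2$ for inaccessible $\delta$ and $\theta<\delta$ gives homogeneous sets of each size below a \Vop\ cardinal $\delta$. To reach $\delta$ by a partition argument, one needs $\delta$ to be weakly compact, and the least \Vop\ cardinal is not. The closest earlier result is due to Powell (see \cite[theorem 24.18]{Kan}). If $\delta$ is almost huge, then some normal measure on $\delta$ contains a homogeneous set for every natural sequence, and the embedding from $M_\alpha$ to $M_\beta$ can be taken to have critical point $\alpha$.

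The chart below summarizes the results. A homogeneous set is \emph{coherent} if the embeddings can be chosen to commute, and \emph{critical} if they can be chosen with critical points as in Powell's theorem. The set $S_A$ consists of the $({<}\delta,A)$-supercompact cardinals below $\delta$, where $A\subseteq V_\delta$. Each entry is a necessary and sufficient condition on an inaccessible cardinal $\delta$ for every sequence (every natural sequence, in the last row) to have a set of the indicated kind and size. The numbers refer to the theorems.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|p{3.8cm}|p{3.9cm}|p{3.4cm}}
 & unbounded & stationary & in a given normal measure $U$\\ \hline
homogeneous & \Vop\ (\ref{thm:chain}) & stationary limit of \Vop\ cardinals (\ref{thm:stat}) & \Vop\ (\ref{thm:measure})\\ \hline
coherent & \Vop\ and weakly compact (\ref{thm:wc}) & every $S_A$ is $\Pi^1_2$-indescribable (\ref{thm:ind}) & every $S_A$ is in $U$ (\ref{thm:measure})\\ \hline
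critical & every $S_A$ is $\Pi^1_1$-indescribable (\ref{thm:ind}) & every $S_A$ is $\Pi^1_2$-indescribable (\ref{thm:ind}) & every $S_A$ is in $U$ (\ref{thm:measure})
\end{tabular}
\end{center}

Section \ref{sec:def} contains the definitions and the results that I quote from \cite{Per}. Section \ref{sec:chain} constructs homogeneous sets of size $\delta$ and gives a version for proper classes. Sections \ref{sec:stat} and \ref{sec:coh} treat stationary sets and coherent sets, and they can be read independently of each other. Section \ref{sec:crit}, which uses both, completes the chart. In section \ref{sec:hier}, I place the resulting large cardinals in Perlmutter's hierarchy, and section \ref{sec:further} lists two questions.

\section{\Vop\ cardinals and homogeneous sets}\label{sec:def}

In this section, I fix the terminology. Throughout the paper, $\delta$ is an inaccessible cardinal. A \textbf{$\delta$-sequence} is a sequence $\vec M=\langle M_\alpha\mid\alpha<\delta\rangle$ of structures in a common first-order language, where the language and each $M_\alpha$ belong to $V_\delta$. When $\vec M$ is understood, $\alpha\preceq\beta$ means that there is an elementary embedding of $M_\alpha$ into $M_\beta$, and
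\[T(\beta)=\{\alpha<\delta\mid\alpha\preceq\beta\}.\]
The cardinal $\delta$ is \textbf{\Vop} if every $\delta$-sequence has a pair $\alpha<\beta$ with $\alpha\preceq\beta$.

As in \cite{Kan}, a $\delta$-sequence is \textbf{natural} if $M_\alpha=(V_{f(\alpha)},\in,\{\alpha\},R_\alpha)$, where $f\colon\delta\to\delta$ is nondecreasing, $\alpha<f(\alpha)$ and $R_\alpha\subseteq V_{f(\alpha)}$. In this case, an elementary embedding $M_\alpha\to M_\beta$ with $\alpha<\beta$ sends $\alpha$ to $\beta$, so it has a critical point, which is at most $\alpha$.

\begin{definition}
A set $H\subseteq\delta$ is \textbf{homogeneous} for $\vec M$ if there are elementary embeddings $j_{\alpha\beta}\colon M_\alpha\to M_\beta$ for all $\alpha<\beta$ in $H$. It is \textbf{coherent} if they can be chosen so that $j_{\alpha\gamma}=j_{\beta\gamma}\circ j_{\alpha\beta}$ whenever $\alpha<\beta<\gamma$. For natural $\vec M$, it is \textbf{critical} if they can be chosen so that each $j_{\alpha\beta}$ has critical point $\alpha$, and \textbf{critically coherent} if one choice meets both requirements.
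\end{definition}

A statement holds \emph{for all large $\alpha<\beta$ in $H$} if there is $\eta<\delta$ such that it holds whenever $\alpha,\beta\in H$ and $\eta<\alpha<\beta$.

Given elements $x_\alpha$ of $V_\delta$, the natural sequence \textbf{naming} them is $(V_{f(\alpha)},\in,\{\alpha\},\{x_\alpha\})$, where $f$ is a fixed nondecreasing function whose values are limit ordinals with $\alpha,x_\alpha\in V_{f(\alpha)}$. An embedding between two of its terms sends $x_\alpha$ to $x_\beta$. If the $x_\alpha$ are structures and the embedding fixes their language pointwise, then it restricts to an elementary embedding $x_\alpha\to x_\beta$. This gives the following lemma.

\begin{lemma}\label{lem:name}
Let $\vec M$ be a $\delta$-sequence whose language is in $V_\mu$, where $\mu<\delta$. If $H$ is critical, respectively critically coherent, for the natural sequence naming $\vec M$, then $H\setminus(\mu+1)$ is homogeneous, respectively coherent, for $\vec M$.
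\end{lemma}

\begin{definition}
The cardinal $\delta$ is \textbf{Woodin for supercompactness} if for every $g\colon\delta\to\delta$ there are $\kappa<\delta$ closed under $g$ and an elementary $j\colon V\to N$ with critical point $\kappa$ such that $N^{j(g)(\kappa)}\subseteq N$. For $A\subseteq V_\delta$, let $S_A$ be the set of $\kappa<\delta$ such that for every cardinal $\lambda<\delta$ there is an elementary $j\colon V\to N$ with critical point $\kappa$, $\lambda<j(\kappa)$, $N^\lambda\subseteq N$ and $j(A)\cap V_\lambda=A\cap V_\lambda$.
\end{definition}

\begin{theorem}[Perlmutter {\cite[theorems 5.4 and 5.10]{Per}}]\label{thm:per}
The following are equivalent: $\delta$ is \Vop; $\delta$ is Woodin for supercompactness; $S_A\neq\emptyset$ for every $A\subseteq V_\delta$. If they hold, then every $S_A$ is stationary and belongs to the \Vop\ filter. The latter means that there is a natural $\delta$-sequence $\vec P$ such that every elementary embedding $P_\alpha\to P_\beta$ with $\alpha<\beta$ has its critical point in $S_A$.
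\end{theorem}

I say that $A$ \emph{codes} the sets $A_0,\dots,A_n\subseteq V_\delta$ if $A=\bigcup_i\{i\}\times A_i$. The next lemma records the way in which membership in $S_A$ will be used.

\begin{lemma}\label{lem:emb}
Suppose $A$ codes a $\delta$-sequence $\vec M$ and a set $B\subseteq V_\delta$. Let $\kappa\in S_A$, and suppose that the language of $\vec M$ is in $V_\kappa$. Then $M_\alpha\in V_\kappa$ for all $\alpha<\kappa$. Moreover, for unboundedly many cardinals $\lambda<\delta$ there is $j\colon V\to N$ with critical point $\kappa$ such that
\begin{enumerate}
\item $\lambda<j(\kappa)$, $N^\lambda\subseteq N$, $V_\lambda\subseteq N$ and $j(B)\cap V_\lambda=B\cap V_\lambda$;
\item for each $\alpha<\lambda$, we have $j(\vec M)_\alpha=M_\alpha$, and $j\res M_\alpha$ is an elementary embedding $M_\alpha\to j(M_\alpha)$ that belongs to $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
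Take $\lambda>\kappa$ such that $|V_\lambda|=\lambda$ and $M_\alpha\in V_\lambda$ for all $\alpha<\lambda$, and take $j$ as in the definition of $S_A$. Both clauses follow from the closure of $N$, the agreement of $A$ with $j(A)$, and the fact that $j$ fixes the language. For $\alpha<\kappa$, the structure $j(M_\alpha)=j(\vec M)_\alpha=M_\alpha$ has rank less than $j(\kappa)$, so $M_\alpha$ has rank less than $\kappa$.
\end{proof}

I will also use the Kunen inconsistency in the following form: for no ordinal $\rho$ is there a nontrivial elementary embedding $V_{\rho+2}\to V_{\rho+2}$ \cite[corollary 23.14]{Kan}.

\section{Homogeneous sets of full size}\label{sec:chain}

In this section, I strengthen theorem \ref{thm:per}. The idea is to classify the terms of a sequence according to which small terms embed into them. Terms of the same class then have a common extension in that class, much as one obtains joint embeddings from the compactness of a strong logic (compare \cite{Mak}).

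\begin{theorem}\label{thm:chain}
The following are equivalent.
\begin{enumerate}
\item The cardinal $\delta$ is Woodin for supercompactness.
\item Every $\delta$-sequence has a homogeneous set of size $\delta$.
\item For every $\delta$-sequence, there are $\kappa<\delta$ and a partition of $[\kappa,\delta)$ into at most $2^\kappa$ pieces $D$ with the following property. Whenever $F\subseteq D$ and $|F|<\delta$, there is $\gamma\in D$ such that $\alpha<\gamma$ and $\alpha\preceq\gamma$ for all $\alpha\in F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3). Starting from any member of a piece $D$, recursively choose $\delta$ many members of $D$, each lying above the earlier ones in both $<$ and $\preceq$. They form a homogeneous set, so (2) holds. Statement (2) implies that $\delta$ is \Vop, and hence (1).

Now assume (1), and fix $\vec M$. Let $R\subseteq V_\delta$ be the set of triples $(\nu,t,F)$ with $t\subseteq\nu<\delta$ for which some $\gamma<\delta$ satisfies
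\[T(\gamma)\cap\nu=t\qquad\text{and}\qquad F\subseteq T(\gamma)\cap\gamma.\]
Let $A$ code $\vec M$ and $R$, and choose $\kappa\in S_A$ so large that the language is in $V_\kappa$. The pieces of the partition are the nonempty sets among
\[D_t=\{\alpha\in[\kappa,\delta)\mid T(\alpha)\cap\kappa=t\},\qquad t\subseteq\kappa.\]
Let $F\subseteq D_t$ be nonempty and of size less than $\delta$. It suffices to show that $(\kappa,t,F)\in R$, since any witness $\gamma$ then belongs to $D_t$.

Take $j\colon V\to N$ and $\lambda$ as in lemma \ref{lem:emb}, with $B=R$ and $(\kappa,t,F)\in V_\lambda$. Let $T^*=j(T)$ be the function defined from $j(\vec M)$ in $N$. For each $\alpha\in F$, applying $j$ to the equation $T(\alpha)\cap\kappa=t$ gives
\begin{equation}\label{eq:type}
T^*(j(\alpha))\cap j(\kappa)=j(t).
\end{equation}
The map $j\res M_\alpha$ shows in $N$ that $\alpha\in T^*(j(\alpha))$. Since $\alpha<\lambda<j(\kappa)$, it follows that $\alpha\in j(t)$. Thus $F\subseteq j(t)$.

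Fix any $\beta\in F$. By (\ref{eq:type}) applied to $\beta$, we have $F\subseteq T^*(j(\beta))$ and $T^*(j(\beta))\cap\kappa=j(t)\cap\kappa=t$. Also $F\subseteq j(\kappa)\leq j(\beta)$. So $j(\beta)$ witnesses in $N$ that $(\kappa,t,F)\in j(R)$. As $j(R)\cap V_\lambda=R\cap V_\lambda$, the triple belongs to $R$.
\end{proof}

The same idea applies to proper classes. \emph{\Vop's principle} asserts that every proper class of structures in a common set-sized language has two distinct members, one of which embeds elementarily into the other. Hamkins \cite[theorem 6]{Ham} proved in $\mathrm{GB}+\mathrm{AC}$ that this principle yields, for every class $\mathcal C$, a proper class of $\mathcal C$-extendible cardinals. These are the $\kappa$ such that for every $\lambda>\kappa$ there is an elementary
\[j\colon(V_\lambda,\in,\mathcal C\cap V_\lambda)\to(V_\theta,\in,\mathcal C\cap V_\theta)\]
with critical point $\kappa$ and $j(\kappa)>\lambda$.

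\begin{corollary}\label{cor:class}
Over $\mathrm{GB}+\mathrm{AC}$, the following are equivalent.
\begin{enumerate}
\item \Vop's principle and global choice both hold.
\item Every proper class of structures in a common set-sized language contains a proper class in which any two members are comparable under elementary embeddability.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1), and let $\mathcal C$ be such a class. Let $\kappa$ be $\mathcal C$-extendible, with the language in $V_\kappa$. For $P\in\mathcal C$, let $t(P)$ be the set of members of $\mathcal C\cap V_\kappa$ that embed elementarily into $P$. For some $t$, the class $\mathcal D=\{P\in\mathcal C\setminus V_\kappa\mid t(P)=t\}$ is proper.

Given a nonempty set $F\subseteq\mathcal D$, take $j$ as above with $F\in V_\lambda$ and $\lambda=|V_\lambda|$. For every $P\in F$, the set $j(t)$ consists of the members of $\mathcal C\cap V_{j(\kappa)}$ that embed into $j(P)$, and so it contains $P$. Hence, for any $P_0\in F$, all members of $F$ embed into $j(P_0)$. Moreover, $j(P_0)\in\mathcal C\setminus V_\lambda$ and $t(j(P_0))=j(t)\cap V_\kappa=t$, so $j(P_0)\in\mathcal D\setminus F$. A recursion along the ordinals, using global choice, now gives (2).

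Statement (2) clearly implies \Vop's principle. To obtain global choice, apply it to the structures $(V_{\rho+2},\in,\lhd)$ in which $\lhd$ well-orders $V_{\rho+2}$. By the Kunen inconsistency, two comparable structures with the same domain are equal. The resulting class therefore selects one well-ordering of $V_{\rho+2}$ for unboundedly many $\rho$, and this yields a global well-ordering.
\end{proof}

\section{Stationary homogeneous sets}\label{sec:stat}

In this section, I determine when the homogeneous set can be stationary. The positive half rests on a standard consequence of the \Vop\ property, which is a form of structural reflection (see \cite[theorem 1.7]{BL}).

\begin{lemma}\label{lem:basis}
Let $\beta$ be a \Vop\ cardinal, let $\vec M$ be a $\beta$-sequence, and let $Y\subseteq\beta$. Then there is $\kappa<\beta$ such that for every $\alpha\in Y$, some $\gamma\in Y\cap\kappa$ satisfies $\gamma\preceq\alpha$.
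\end{lemma}

\begin{proof}
Otherwise, one can recursively choose $\alpha_\xi\in Y$ for $\xi<\beta$ so that $\alpha_\zeta\not\preceq\alpha_\xi$ for all $\zeta<\xi$. The sequence of the $M_{\alpha_\xi}$ then shows that $\beta$ is not \Vop.
\end{proof}

For the negative half, I need a local form of Woodinness for supercompactness. Let $g$ be a function from an ordinal to the ordinals. A \textbf{$g$-measure} is a normal fine measure on some $P_\kappa\lambda$, where $\omega<\kappa\leq\lambda$ are cardinals and $g$ maps $\kappa$ into $\kappa$, that contains the set
\[\{\sigma\in P_\kappa\lambda\mid \sigma\cap\kappa\in\kappa\text{ and }g(\sigma\cap\kappa)\leq\ot(\sigma)\}.\]
Whether a measure on $P_\kappa\lambda$ is a $g$-measure depends only on $g\res\kappa$.

\begin{lemma}\label{lem:local}
An uncountable strong limit cardinal $\beta$ is \Vop\ if and only if every $g\colon\beta\to\beta$ has a $g$-measure in $V_\beta$.
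\end{lemma}

\begin{proof}
Suppose $\beta$ is \Vop, and apply theorem \ref{thm:per} to $\beta$. Take $\kappa\in S_g$ and a witnessing embedding $j$ for a cardinal $\lambda<\beta$ above $\kappa$ and above all values of $g\res(\kappa+1)$. For $\xi<\kappa$ we have $j(g(\xi))=g(\xi)<j(\kappa)$, so $\kappa$ is closed under $g$. Also $j(g)(\kappa)=g(\kappa)<\lambda$. The measure $\{X\subseteq P_\kappa\lambda\mid j[\lambda]\in j(X)\}$ is therefore a $g$-measure.

Conversely, suppose that every $g$ has a $g$-measure in $V_\beta$. If $\beta$ were singular, then a function $g$ with $g(0)\geq\cf(\beta)$ that maps $\cf(\beta)$ cofinally into $\beta$ would have no nonzero closure point below $\beta$. So $\beta$ is inaccessible. The ultrapower $j\colon V\to N$ by a $g$-measure on $P_\kappa\lambda$ satisfies $j(g)(\kappa)\leq\lambda$ and $N^\lambda\subseteq N$. Thus $\beta$ is Woodin for supercompactness, and hence \Vop.
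\end{proof}

\begin{theorem}\label{thm:stat}
Let $Z$ be the set of \Vop\ cardinals below $\delta$.
\begin{enumerate}
\item For every $\delta$-sequence, there are a club $C\subseteq\delta$ and a regressive function on $Z\cap C$ all of whose fibers are homogeneous.
\item There is a $\delta$-sequence such that $H\setminus Z$ is nonstationary for every homogeneous set $H$.
\end{enumerate}
Consequently, a set $S\subseteq\delta$ contains a stationary homogeneous set for every $\delta$-sequence if and only if $S\cap Z$ is stationary.
\end{theorem}

\begin{proof}
The last sentence follows from (1), (2) and Fodor's lemma.

\medskip\noindent\emph{Proof of (1).}
Fix a bijection $\pi\colon V_\delta\to\delta$. Let $C$ be the club of $\beta$ such that $\pi[V_\beta]=\beta$ and such that $V_\beta$ contains the language and every $M_\alpha$ with $\alpha<\beta$. For $\beta\in Z\cap C$, apply lemma \ref{lem:basis} to $\vec M\res\beta$ and $Y=\beta\setminus T(\beta)$, obtaining $\kappa_\beta<\beta$. Define
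\[r(\beta)=\pi\bigl(\kappa_\beta,\,T(\beta)\cap\kappa_\beta\bigr)<\beta.\]
Suppose that $\alpha<\beta$ and $r(\alpha)=r(\beta)$. Then $T(\alpha)\cap\kappa_\beta=T(\beta)\cap\kappa_\beta$. If $\alpha\notin T(\beta)$, the choice of $\kappa_\beta$ gives $\gamma<\kappa_\beta$ with $\gamma\notin T(\beta)$ and $\gamma\in T(\alpha)$, which is impossible. So $\alpha\preceq\beta$.

\medskip\noindent\emph{Proof of (2).}
If $\delta$ is not \Vop, take a sequence with no homogeneous pair. So assume that $\delta$ is \Vop. Let $E$ be the set of uncountable strong limit cardinals below $\delta$ that are not in $Z$. For $\beta\in E$, use lemma \ref{lem:local} to choose $g_\beta\colon\beta\to\beta$ with no $g_\beta$-measure in $V_\beta$. For other $\beta$, put $g_\beta=\emptyset$. Let $\vec M$ be the natural sequence naming the $g_\beta$.

Suppose towards a contradiction that $H$ is homogeneous and $H\setminus Z$ is stationary. By shrinking $H$, assume that it is a stationary subset of $E$. Fix embeddings $j_{\alpha\beta}$ for $\alpha<\beta$ in $H$, so that $j_{\alpha\beta}(g_\alpha)=g_\beta$.

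\medskip\noindent\textbf{Claim 1.} \emph{If $j_{\alpha\beta}(\xi)=\xi$ for all large $\alpha<\beta$ in $H$, then $g_\beta(\xi)$ is constant on a final segment of $H$.}

For all large $\alpha<\beta$, we have $g_\beta(\xi)=j_{\alpha\beta}(g_\alpha(\xi))\geq g_\alpha(\xi)$. So $\beta\mapsto g_\beta(\xi)$ is nondecreasing on a final segment of $H$. It is also regressive, so by Fodor's lemma it is constant on an unbounded subset of $H$. The claim follows.

\medskip\noindent\textbf{Claim 2.} \emph{If $j_{\alpha\beta}$ has critical point $\kappa<\alpha$ and $g_\alpha\res\kappa=g_\beta\res\kappa$, then $g_\beta(\kappa)\geq\alpha$.}

Write $j=j_{\alpha\beta}$. Let $\xi<\kappa$ and $\rho=g_\alpha(\xi)$. Then $j(\rho)=g_\beta(\xi)=\rho$. If $\rho\geq\kappa$, the restriction $j\res V_{\rho+2}$ would violate the Kunen inconsistency. Hence $\kappa$ is closed under $g_\alpha$, and by elementarity, $j(\kappa)$ is closed under $g_\beta$. In particular, $g_\beta(\kappa)<j(\kappa)$.

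Suppose that $g_\beta(\kappa)<\alpha$, and let $\lambda=\max(\kappa,g_\beta(\kappa))^+$. Since $\alpha$ and $j(\kappa)$ are limit cardinals, $\lambda$ is below both. Therefore
\[W=\{X\subseteq P_\kappa\lambda\mid j[\lambda]\in j(X)\}\]
is a normal fine measure belonging to $V_\alpha$. We have $j[\lambda]\cap j(\kappa)=\kappa$ and $j(g_\alpha)(\kappa)=g_\beta(\kappa)\leq\ot(j[\lambda])$. So $W$ is a $g_\alpha$-measure, contrary to the choice of $g_\alpha$.

\medskip\noindent\textbf{Claim 3.} \emph{For each $\kappa<\delta$, we have $j_{\alpha\beta}(\kappa)=\kappa$ for all large $\alpha<\beta$ in $H$.}

The proof is by induction on $\kappa$. By the induction hypothesis, claim 1 and the regularity of $\delta$, there is $\eta>\kappa$ such that whenever $\eta<\alpha<\beta$ with $\alpha,\beta\in H$, the map $j_{\alpha\beta}$ is the identity on $\kappa$ and $g_\alpha\res\kappa=g_\beta\res\kappa$. By Fodor's lemma, $g_\beta(\kappa)$ has a constant value $\nu$ for $\beta$ in some unbounded $H'\subseteq H$. Increase $\eta$ so that $\nu\leq\eta$.

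Given $\alpha\in H$ above $\eta$, pick $\beta\in H'$ above $\alpha$. Since $g_\beta(\kappa)=\nu<\alpha$, claim 2 shows that $j_{\alpha\beta}$ fixes $\kappa$. Hence $g_\alpha(\kappa)\leq j_{\alpha\beta}(g_\alpha(\kappa))=g_\beta(\kappa)=\nu$. This bound holds for every member of $H$ above $\eta$. So for \emph{any} $\alpha<\beta$ in $H$ above $\eta$, we have $g_\beta(\kappa)\leq\nu<\alpha$, and a second application of claim 2 shows that $j_{\alpha\beta}$ fixes $\kappa$.

\medskip
By claims 1 and 3, there is a function $g\colon\delta\to\delta$ such that $g(\xi)$ is the eventual value of $g_\beta(\xi)$ along $H$. Since $\delta$ is \Vop, there is a $g$-measure $W\in V_\delta$, say on $P_\kappa\lambda$. For sufficiently large $\beta\in H$, we have $W\in V_\beta$ and $g_\beta\res\kappa=g\res\kappa$. Then $W$ is a $g_\beta$-measure in $V_\beta$, a contradiction.
\end{proof}

In particular, at the least \Vop\ cardinal, some sequence has no stationary homogeneous set.

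\section{Coherent sets and weak compactness}\label{sec:coh}

A coherent set amounts to an elementary chain of isomorphic copies of the given structures. In this section, I show that a \Vop\ cardinal $\delta$ provides such chains of every length below $\delta$, and that length $\delta$ requires exactly weak compactness. The first lemma is a version of Magidor's reflection argument \cite{Mag}.

\begin{lemma}\label{lem:hull}
Suppose $A$ codes $\vec M$, that $\kappa\in S_A$, and that the language of $\vec M$ is in $V_\kappa$. Let $\xi<\kappa\leq\beta<\delta$, and let $X\subseteq M_\beta$ have size less than $\kappa$. Then there are $\alpha\in(\xi,\kappa)$ and an elementary $e\colon M_\alpha\to M_\beta$ with $X\subseteq\ran(e)$.
\end{lemma}

\begin{proof}
Take $j\colon V\to N$ as in lemma \ref{lem:emb}, with $\lambda>\beta$. In $N$, the ordinal $\beta$ lies in $(\xi,j(\kappa))$, and $j\res M_\beta$ is an elementary embedding of $j(\vec M)_\beta$ into $j(M_\beta)$ whose range contains $j(X)=j[X]$. The conclusion follows by the elementarity of $j$.
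\end{proof}

\begin{lemma}\label{lem:fix}
Let $H$ be an unbounded coherent set for a natural $\delta$-sequence, with commuting embeddings $j_{\alpha\beta}$. Then each $\xi<\delta$ is fixed by $j_{\alpha\beta}$ for all large $\alpha<\beta$ in $H$. Consequently, $H\cap C$ is critically coherent for some club $C$.
\end{lemma}

\begin{proof}
If the first assertion fails for $\xi$, there are $\alpha_0<\beta_0<\alpha_1<\beta_1<\cdots$ in $H$ above $\xi$ with $j_{\alpha_n\beta_n}(\xi)>\xi$. Let $\gamma\in H$ be above all of them. Then
\[j_{\alpha_n\gamma}(\xi)=j_{\beta_n\gamma}(j_{\alpha_n\beta_n}(\xi))>j_{\beta_n\gamma}(\xi)=j_{\alpha_{n+1}\gamma}(j_{\beta_n\alpha_{n+1}}(\xi))\geq j_{\alpha_{n+1}\gamma}(\xi),\]
which gives an infinite descending sequence of ordinals.

For the second assertion, let $\eta(\xi)$ be a threshold above which $\xi$ is fixed, and let $C$ be the club of closure points of $\eta$. For $\alpha<\beta$ in $H\cap C$, the map $j_{\alpha\beta}$ fixes every $\xi<\alpha$ and moves $\alpha$.
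\end{proof}

\begin{theorem}\label{thm:wc}
If $\delta$ is \Vop, then every $\delta$-sequence has coherent sets of every order type less than $\delta$. Every $\delta$-sequence has a coherent set of size $\delta$ if and only if $\delta$ is \Vop\ and weakly compact.
\end{theorem}

\begin{proof}
Let $\delta$ be \Vop, and let $A$ code $\vec M$. Choose $\kappa_\xi\in S_A$ for $\xi<\delta$ so that the language is in $V_{\kappa_0}$ and $\kappa_\xi>\kappa_\xi^-$, where $\kappa_\xi^-=\sup_{\zeta<\xi}\kappa_\zeta$. Note that $\xi<\kappa_\xi$. A \emph{$\theta$-system} consists of ordinals $\alpha_\xi\in(\kappa_\xi^-,\kappa_\xi)$ for $\xi<\theta$, together with commuting elementary embeddings $M_{\alpha_\zeta}\to M_{\alpha_\xi}$ for $\zeta<\xi<\theta$.

There is a $\theta$-system for every $\theta<\delta$. To see this, put $\beta=\kappa_\theta$. Using lemma \ref{lem:hull}, recursively choose $\alpha_\xi\in(\kappa_\xi^-,\kappa_\xi)$ and an elementary $e_\xi\colon M_{\alpha_\xi}\to M_\beta$ whose range contains $\bigcup_{\zeta<\xi}\ran(e_\zeta)$. The lemma applies because this union has size less than $\kappa_\xi$, as $M_{\alpha_\zeta}\in V_{\kappa_\zeta}$ and $\kappa_\xi$ is regular. The maps $e_\xi^{-1}\circ e_\zeta$ are elementary and commute. This proves the first assertion.

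Ordered by extension, the systems form a tree of height $\delta$. The bounds $\alpha_\xi<\kappa_\xi$ ensure that its levels have size less than $\delta$. If $\delta$ is weakly compact, the tree has a cofinal branch, which gives a coherent set of size $\delta$.

Conversely, suppose that every $\delta$-sequence has a coherent set of size $\delta$. Then $\delta$ is \Vop. Since $\delta$ is inaccessible, it remains to find a cofinal branch through any given subtree of $2^{<\delta}$ of height $\delta$. Choose a node $s_\beta$ on each level $\beta$, and let $H$ be an unbounded coherent set for the natural sequence naming these nodes. By lemma \ref{lem:fix}, for each $\xi$ we have $s_\beta(\xi)=j_{\alpha\beta}(s_\alpha(\xi))=s_\alpha(\xi)$ for all large $\alpha<\beta$ in $H$. Let $s(\xi)$ be this eventual value. By the regularity of $\delta$, every proper initial segment of $s$ is an initial segment of some $s_\beta$. So $s$ is a cofinal branch.
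\end{proof}

\section{Critical sets and indescribability}\label{sec:crit}

In this section, I complete the chart. The main tool is a refinement of Powell's argument that makes the embeddings commute.

Let $\kappa$ be inaccessible, let $\vec M$ be a natural $\kappa$-sequence, and let $P=(X,\in,\{\kappa\},R)$, where $X$ is a transitive set with $\kappa\in X$. Construct a set $H\subseteq\kappa$ and maps $e_\alpha$ for $\alpha\in H$ by recursion, as follows. Put $\alpha$ into $H$ if and only if there is an elementary embedding $M_\alpha\to P$ that is the identity on $\alpha$ and whose range contains $\ran(e_\gamma)$ for all $\gamma\in H\cap\alpha$. In that case, let $e_\alpha$ be any such embedding. Call any set $H$ obtained in this way a \textbf{greedy set} for $\vec M$ and $P$.

\begin{lemma}\label{lem:greedy}
A greedy set $H$ for $\vec M$ and $P$ is critically coherent. If $j\colon V\to N$ has critical point $\kappa$, $j(\vec M)_\kappa=P$ and $j\res P\in N$, then $\kappa\in j(H)$.
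\end{lemma}

\begin{proof}
For $\gamma<\alpha$ in $H$, the maps $e_\alpha^{-1}\circ e_\gamma$ are elementary and commute. Each of them fixes the ordinals below $\gamma$ and sends $\gamma$ to $\alpha$. This proves the first assertion.

In $N$, the set $j(H)$ is greedy for $j(\vec M)$ and $j(P)$. Consider stage $\kappa$ of its construction. The earlier members of $j(H)$ are the ordinals $\gamma\in H$, and the maps attached to them are the $j(e_\gamma)$. Since $|M_\gamma|<\kappa$, we have $\ran(j(e_\gamma))=j[\ran(e_\gamma)]$. The map $j\res P$ belongs to $N$ and embeds $j(\vec M)_\kappa$ elementarily into $j(P)$. It is the identity on $\kappa$, and its range contains all of these earlier ranges. So $\kappa$ is put into $j(H)$.
\end{proof}

A set $S\subseteq\delta$ is \textbf{$\Pi^1_n$-indescribable} if for every $B\subseteq V_\delta$, every $\Pi^1_n$ sentence true in $(V_\delta,\in,B)$ is true in $(V_\kappa,\in,B\cap V_\kappa)$ for some $\kappa\in S$.

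\begin{theorem}\label{thm:ind}
Let $n\in\{1,2\}$. Let ``big'' mean unbounded if $n=1$ and stationary if $n=2$. The following are equivalent.
\begin{enumerate}
\item Every natural $\delta$-sequence has a big critical set.
\item Every natural $\delta$-sequence has a big critically coherent set.
\item For every $A\subseteq V_\delta$, the set $S_A$ is $\Pi^1_n$-indescribable.
\end{enumerate}
For $n=2$, they are also equivalent to the statement that every $\delta$-sequence has a stationary coherent set.
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Assume (3), and let $A$ code a natural sequence $\vec M$. If $\kappa\in S_A$, then by lemma \ref{lem:emb}, $\vec M\cap V_\kappa=\vec M\res\kappa$ is a natural $\kappa$-sequence. By lemmas \ref{lem:emb} and \ref{lem:greedy}, a greedy set for $\vec M\res\kappa$ and $M_\kappa$ belongs to a normal measure on $\kappa$. So $\vec M\res\kappa$ has a critically coherent set that is stationary in $\kappa$.

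The assertion that there is no big critically coherent set is $\Pi^1_n$ over $(V_\delta,\in,\vec M)$. Indeed, it says that any set of ordinals carrying a suitable system of embeddings is bounded, if $n=1$, or is disjoint from some club, if $n=2$. This assertion fails at every $\kappa\in S_A$, so it fails at $\delta$. Thus (2) holds.

Next, assume (1). By lemma \ref{lem:name}, $\delta$ is \Vop. Fix $A,B\subseteq V_\delta$, and suppose that $(V_\delta,\in,B)\models\forall Y\,\psi$, where $\psi$ is first-order if $n=1$ and $\Sigma^1_1$ if $n=2$. Suppose towards a contradiction that for each $\alpha\in S_A$ there is $Y_\alpha\subseteq V_\alpha$ such that $\psi$ fails in
\[Q_\alpha=(V_\alpha,\in,B\cap V_\alpha,Y_\alpha).\]
For $\alpha\notin S_A$, define $Q_\alpha$ using $Y_\alpha=\emptyset$. Let $\vec P$ be the natural sequence that theorem \ref{thm:per} provides for $S_A$. Let $H$ be a big critical set for the natural sequence naming the pairs $(P_\alpha,Q_\alpha)$.

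For $\alpha<\beta$ in $H$, the map $j_{\alpha\beta}$ restricts to an elementary embedding $P_\alpha\to P_\beta$ with critical point $\alpha$. Hence $H\subseteq S_A$. It also restricts to an elementary embedding $Q_\alpha\to Q_\beta$, and this restriction is the identity. So the $Q_\alpha$ for $\alpha\in H$ form an elementary chain. Its union has the form $Q=(V_\delta,\in,B,Y)$ and therefore satisfies $\psi$.

If $n=1$, then $Q_\alpha\models\psi$ for all $\alpha\in H$. If $n=2$, then $\psi$ holds in the restriction of $Q$ to $V_\alpha$ for club many $\alpha$, and hence in some $Q_\alpha$ with $\alpha\in H$. Both cases contradict the choice of $Y_\alpha$. Thus (3) holds.

Finally, let $n=2$. By lemma \ref{lem:name}, statement (2) gives stationary coherent sets for all $\delta$-sequences. The converse follows from lemma \ref{lem:fix}.
\end{proof}

\begin{theorem}\label{thm:measure}
Let $U$ be a normal measure on $\delta$. Then $U$ contains a homogeneous set for every $\delta$-sequence if and only if $\delta$ is \Vop. Furthermore, the following are equivalent.
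\begin{enumerate}
\item $U$ contains a critically coherent set for every natural $\delta$-sequence.
\item $U$ contains a coherent set for every $\delta$-sequence.
\item $U$ contains a critical set for every natural $\delta$-sequence.
\item $S_A\in U$ for every $A\subseteq V_\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\delta$ is \Vop, then it is \Vop\ in the ultrapower by $U$, which contains $V_{\delta+1}$. So $U$ concentrates on \Vop\ cardinals. By normality, one of the fibers in theorem \ref{thm:stat}(1) belongs to $U$. The converse is trivial.

Lemma \ref{lem:name} shows that (1) implies (2), and lemma \ref{lem:fix} shows that (2) implies (3). If (3) holds, then $\delta$ is \Vop\ by lemma \ref{lem:name}. Every unbounded critical set for the sequence $\vec P$ of theorem \ref{thm:per} is contained in $S_A$, so (4) follows.

Assume (4), and let $A$ code a natural sequence $\vec M$. For $\beta\in S_A$, choose a greedy set $H_\beta$ for $\vec M\res\beta$ and $M_\beta$. Let $J_\beta\subseteq V_\beta$ be the system of embeddings witnessing that $H_\beta$ is critically coherent. By normality, there are $H\subseteq\delta$ and $J\subseteq V_\delta$ such that
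\[X=\{\beta\in S_A\mid H_\beta=H\cap\beta\text{ and }J_\beta=J\cap V_\beta\}\in U.\]
Since $X$ is unbounded, $J$ witnesses that $H$ is critically coherent for $\vec M$.

It remains to show that $H\in U$. Let $A'$ code $\vec M$ and $H$, and let $\beta\in X\cap S_{A'}$. Take $j$ as in lemma \ref{lem:emb}, with critical point $\beta$, with $B=H$ and with $\lambda>\beta$. By lemma \ref{lem:greedy}, $\beta\in j(H_\beta)=j(H)\cap j(\beta)$. Since $j(H)\cap\lambda=H\cap\lambda$, it follows that $\beta\in H$. Thus $H\supseteq X\cap S_{A'}$, and this set belongs to $U$.
\end{proof}

\section{Large cardinals between \Vop\ and almost high jump}\label{sec:hier}

In this section, I compare the conditions in the chart with one another and with two notions from \cite{Per}. The cardinal $\delta$ is \textbf{Shelah for supercompactness} if for each $g\colon\delta\to\delta$ there is $j\colon V\to N$ with critical point $\delta$ and $N^{j(g)(\delta)}\subseteq N$. It is \textbf{almost high jump} if a single $j$ works for all $g$. Perlmutter shows that the latter notion is strictly weaker in consistency strength than almost hugeness.

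Adapting Schimmerling's terminology \cite{Sch}, call $\delta$ \textbf{hyper-Woodin for supercompactness} if some normal measure on $\delta$ contains every $S_A$. By theorem \ref{thm:measure}, these are exactly the cardinals that satisfy the conclusion of Powell's theorem. The cases $k=5,6$ of the next proposition parallel Schimmerling's comparison of Shelah cardinals with weakly hyper-Woodin and hyper-Woodin cardinals.

\begin{proposition}
Consider the following properties of an inaccessible cardinal $\delta$.
\begin{enumerate}
\item $\delta$ is \Vop.
\item The \Vop\ cardinals are stationary in $\delta$.
\item $\delta$ is \Vop\ and weakly compact.
\item Every $S_A$ is $\Pi^1_1$-indescribable.
\item Every $S_A$ is $\Pi^1_2$-indescribable.
\item $\delta$ is Shelah for supercompactness.
\item $\delta$ is hyper-Woodin for supercompactness.
\item $\delta$ is almost high jump.
\end{enumerate}
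For $1\leq k\leq7$, if $\delta$ has property $(k+1)$, then stationarily many cardinals below $\delta$ have property $(k)$.
\end{proposition}

\begin{proof}
The case $k=1$ is trivial. Properties (1) and (2) are $\Pi^1_1$ over $V_\delta$. So a weakly compact \Vop\ cardinal has property (2), and it reflects that property to a stationary set. This gives $k=2$.

For $k=3$, the cardinal $\delta$ is \Vop, and this property reflects to stationarily many members of $S_\emptyset$, all of which are measurable. For $k=4$, property (4) holds at $\delta$. By theorem \ref{thm:ind}(1), it is equivalent to a $\Pi^1_2$ property, so it reflects.

For $k=5$, let $\vec M$ be a natural $\delta$-sequence and let $g(\alpha)=|M_\alpha|$. Suppose $j\colon V\to N$ has critical point $\delta$ and $N^{j(g)(\delta)}\subseteq N$. Then $P=j(\vec M)_\delta$ satisfies $j\res P\in N$. By lemma \ref{lem:greedy}, the normal measure derived from $j$ contains a critically coherent set for $\vec M$. So $\delta$ satisfies theorem \ref{thm:ind}(2) with $n=2$. This property depends only on $V_{\delta+1}$, and $\delta$ is measurable, so it holds on a measure-one set below $\delta$.

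For $k=6$, let $U$ be a normal measure containing every $S_A$. Suppose that $U$-almost every $\beta$ fails to be Shelah for supercompactness, as witnessed by $g_\beta\colon\beta\to\beta$. By normality, there is $g\colon\delta\to\delta$ with $g\res\beta=g_\beta$ for $U$-almost every $\beta$. Choose such a $\beta$ in $S_g$, and a witnessing embedding $j\colon V\to N$ for a cardinal $\lambda>\max(\beta,g(\beta))$. Then $j(g_\beta)(\beta)=g(\beta)<\lambda$ and $N^\lambda\subseteq N$, contrary to the choice of $g_\beta$.

For $k=7$, let $j\colon V\to N$ witness that $\delta$ is almost high jump, and let $U$ be the derived normal measure. The argument for $k=5$ shows that $U$ satisfies theorem \ref{thm:measure}(1). Taking $g(\alpha)=2^{|\alpha|}$ shows that $N$ is closed under sequences of length $2^\delta$, so $U\in N$. Since $V_{\delta+1}\subseteq N$, the measure $U$ satisfies theorem \ref{thm:measure}(1) in $N$ as well. So $\delta$ has property (7) in $N$, and hence $U$-almost every cardinal below $\delta$ has property (7).
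\end{proof}

\section{Ideas for further research}\label{sec:further}

Bagaria \cite{Bag} matched the restrictions of \Vop's principle to $\Pi_n$-definable classes with the supercompact and $C^{(n)}$-extendible cardinals. The proof of theorem \ref{thm:chain} uses the auxiliary set $R$, whose definition is more complex than that of the given sequence. The correspondence for chains may therefore be different.

\begin{question}
Assuming global choice, what is the exact strength of corollary \ref{cor:class}(2) when the given class is required to be $\Pi_n$-definable?
\end{question}

The proof of theorem \ref{thm:stat}(2) depends on the Kunen inconsistency. That result fails for embeddings that are only required to exist in a forcing extension, as in the generic \Vop\ principle (see \cite{GH}).

\begin{question}
Which entries of the chart have analogues for such embeddings?
\end{question}

\end{document}
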